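\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\hV}{\hat V}
\newcommand{\vg}{v^{\mathrm g}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Si}{Si}

\title{The steady state of a quenched Luttinger model\\ from a mixture of Fermi seas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langmann, Lebowitz, Mastropietro, and Moosavi proved that the non-local Luttinger model, released from a domain wall ground state with or without a change of the coupling, relaxes to a steady state with Landauer conductance $e^2/h$. We give a shorter, self-contained proof. It rests on the observation that, at any fixed time, the fermions of one chirality are in a classical mixture of free Fermi seas, each transformed by a random phase. The phase is Gaussian, and its mean and variance are read off from a quenched harmonic oscillator. The two-point correlation function is therefore the free one times a Gaussian characteristic function. No Bogoliubov unitary, Klein factors, or vertex operators are needed. The proof also covers less regular potentials and group velocities that change sign.
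\end{abstract}

\section{Introduction}

One way to probe transport in a closed quantum system is to prepare it with more particles on the left than on the right and then let it run. If the length $L$ is sent to infinity before the time $t$, the two halves act as reservoirs for any fixed region between them. In a ballistic system this region settles into a state with a constant current. For interacting fermions, there are few models in which this can be proved.

One of them is the Luttinger model \cite{To,Lu}, solved by Mattis and Lieb \cite{ML}. Its homogeneous quenches were studied in \cite{C,IC} and, for non-local interactions, in \cite{RSM,MW}. Langmann, Lebowitz, Mastropietro, and Moosavi \cite{LLMM} started it in a ground state with coupling $\la$ and chemical potentials $\mu_L,\mu_R$ on the two sides, and evolved it with coupling $\la'$. They found the long-time limits of the density, the current, and the fermion two-point function. The last of these defines chemical potentials $\mu_\pm$ for right and left movers. The steady current $I$ and the difference $\mu_+-\mu_-$ both depend on $\la$ and $\la'$, but
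\begin{equation}\label{landauer}
I=\frac{e^2}{h}(\mu_+-\mu_-).
\end{equation}
Related results for temperature profiles, conformal field theories, and hydrodynamics appear in \cite{LLMM2,GLM,Mo}.

The hard part of this theorem is the two-point function. In \cite{LLMM} the Hamiltonian is diagonalized by two unitary transformations. The fermion field is then written as a limit of regularized vertex operators times Klein factors, and each factor is transformed and evolved. Finally, the products are normal ordered with results from \cite{LaMo}. The older method of \cite{ML} avoids the vertex representation but requires longer manipulations of operator exponentials; the two are compared in \cite{Wa}.

Here we replace these steps by an average over a classical random variable. The densities form independent harmonic oscillators, so the state is Gaussian at all times. A short computation shows that each mode of the right-moving density fluctuates \emph{at least as much} as in the free Fermi sea. The excess can therefore be produced by classical noise. Adding a classical profile $u$ to the density of a Fermi sea only multiplies the fermion field by a phase, and so
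\begin{equation}\label{idea}
\langle\psi^+_+(x)\psi^-_+(y)\rangle
=\langle\psi^+_+(x)\psi^-_+(y)\rangle_{\mathrm{free}}\;
\E\exp\Bigl(-2\pi i\int_y^x u(z)\,dz\Bigr)
\end{equation}
for a real Gaussian process $u$. The long-time limit then follows from the Riemann--Lebesgue lemma and the Dirichlet integral.

The ingredients are known separately. The oscillator picture goes back to \cite{To,ML,Ha}. Writing a state as a mixture of coherent states is due to Glauber and Sudarshan \cite{Gl,Su}. That coherent states of the density are gauge transformed Fermi seas is standard \cite{CR,BW}. The thermal form of the reduced state of one chirality is used in work on momentum-space entanglement \cite{DLSP}. Formula \eqref{idea} resembles functional bosonization \cite{Fo,LC,GYL}, where one averages over a complex space-time gauge field inside a functional integral; our phase is real and static, and the average is over a probability measure. The substitution used for the long-time limit is the one in \cite{LLMM}. What we add is the combination of these ideas into a short rigorous proof. No result of \cite{LLMM} or \cite{LaMo} is assumed.

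Sec.~\ref{S:results} states the results. Secs.~\ref{S:osc} and~\ref{S:field} reduce the model to oscillators and construct the initial state. Sec.~\ref{S:quench} contains the main step, Lemma~\ref{L:mix}. The long-time limit is taken in Sec.~\ref{S:steady} and compared with an equilibrium state in Sec.~\ref{S:const}, and Sec.~\ref{S:concl} has some closing remarks. Appendix~\ref{A:asym} treats the oscillatory integrals. Appendix~\ref{A:free} proves the textbook facts about free fermions that we use.

\section{Formulation and results}\label{S:results}

We set $\hbar$ and the charge equal to one and use the notation of \cite{LLMM}. On the circle $[-L/2,L/2]$, right ($r=+$) and left ($r=-$) movers are described by
\[
\psi^\pm_r(x)=L^{-1/2}\sum_k a^\pm_{r,k}e^{\mp ikx},\qquad k\in\tfrac{2\pi}{L}(\Z+\tfrac12),
\]
with canonical fermion operators $a^\pm_{r,k}$. Momenta are measured from the Fermi points of a background chemical potential $\mu_0$. The Fock space $\cF$ is built on the Dirac sea, in which the modes with $rk<0$ are filled. The chiral densities are $\rho_r(x)=\wick{\psi^+_r(x)\psi^-_r(x)}$, with Fourier modes $\rho_r(p)=\sum_k\wick{a^+_{r,k}a^-_{r,k+p}}$ for $p\in\frac{2\pi}{L}\Z$ and charges $Q_r=\rho_r(p=0)$. The density is $\rho=\rho_++\rho_-$ and the current is $j=v_F(\rho_+-\rho_-)$. The Hamiltonian is
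\begin{equation}\label{H}
H_{\la,\mu}=\sum_{r,k}rv_Fk\,\wick{a^+_{r,k}a^-_{r,k}}
+\frac{\la}{L}\sum_p\hV(p)\rho(p)\rho(-p)-\mu\int_{-L/2}^{L/2}W_L(x)\rho(x)\,dx,
\end{equation}
up to an additive constant, and $H_\la=H_{\la,0}$. Here $\hV$ is a real function independent of $L$, $\mu=\mu_L-\mu_R$, and the wall of width $\delta>0$ is
\[
W_L(x)=W(x)-W(x+L/2)-W(x-L/2),\qquad W(x)=-\tfrac12\tanh(x/\delta).
\]
The renormalized velocity, the Luttinger parameter, the dispersion relation after the quench, and its group velocity are
\[
v_\la(p)=v_F\sqrt{1+\frac{2\la\hV(p)}{\pi v_F}},\quad
K_\la(p)=\frac{v_F}{v_\la(p)},\quad
\om(p)=p\,v_{\la'}(p),\quad \vg(p)=\frac{d\om}{dp}.
\]
We make two assumptions.
\begin{itemize}
\item[(V1)] $\hV$ is even, $|\hV(p)|\le C(1+|p|)^{-1-\varepsilon}$ for some $\varepsilon>0$, and $\inf_p(\pi v_F+2\la\hV(p))>0$; the same holds with $\la'$ in place of $\la$.
\item[(V2)] $\hV$ is Lipschitz near $p=0$, and on an open subset of $(0,\infty)$ of full measure $\hV$ is $C^1$ and $\vg\neq0$.
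\end{itemize}
These are weaker than the assumptions of \cite{LLMM}. There $\hV$ is even, decays as in (V1), satisfies $\pi v_F+2\la\hV>0$, and is $C^2$ almost everywhere with integrable first and second derivatives; moreover $\vg>0$. We read ``almost everywhere'' as allowing isolated kinks. Continuity and decay then make the stability bound uniform, and integrability of $\hV''$ bounds $\hV'$ near zero. Our conditions also allow jumps away from $p=0$.

\begin{theorem}\label{T:ground}
Under \textup{(V1)}, $H_{\la,\mu}$ defines a self-adjoint operator on $\cF$ that is bounded below and has an orthonormal basis of eigenvectors. Its ground state $\Psi_{\la,\mu}$ is unique.
\end{theorem}

Let $\langle\cdot\rangle_{t,L}$ be the expectation in $e^{-iH_{\la'}t}\Psi_{\la,\mu}$, and let $\langle\cdot\rangle_t$ be its limit as $L\to\infty$. Put $w(p)=\pi\delta/(2\sinh(\pi\delta p/2))$, so that $iw$ is the Fourier transform of $W$. We will derive
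\begin{align}
R(x,t)=\langle\rho(x)\rangle_t&=-\frac{\mu}{\pi^2}\int_0^\infty w(p)\frac{K_\la(p)}{v_\la(p)}\cos(\om(p)t)\sin(px)\,dp,\label{R}\\
I(x,t)=\langle j(x)\rangle_t&=\frac{\mu}{\pi^2}\int_0^\infty w(p)\frac{K_\la(p)v_{\la'}(p)}{v_\la(p)}\sin(\om(p)t)\cos(px)\,dp,\label{I}
\end{align}
and
\begin{equation}\label{two}
\langle\psi^+_r(x)\psi^-_r(y)\rangle_t
=\frac{i\,e^{-irv_F^{-1}A_r(x,y,t)(x-y)}}{2\pi r(x-y)+i0^+}
\exp\Bigl(2\int_0^\infty n(p,t)\frac{\cos p(x-y)-1}{p}\,dp\Bigr).
\end{equation}
The phase, extended by continuity to $x=y$, is
\begin{equation}\label{A}
A_r(x,y,t)=\frac{\pi}{x-y}\int_y^x\bigl(v_FR(z,t)+rI(z,t)\bigr)\,dz .
\end{equation}
With $\sigma(z)=(z-1)^2/4z$ and the argument $p$ suppressed,
\begin{equation}\label{n}
n=\sigma(K_\la)\cos^2\om t+\sigma(K_\la/K_{\la'}^2)\sin^2\om t\ \ge 0 .
\end{equation}
Equivalently, $2n=\eta_{\la,\la'}-\gamma_{\la,\la'}\cos2\om t$, where
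\begin{equation}\label{eta}
\eta_{\la,\la'}=\sigma(K_\la/K_{\la'}^2)+\sigma(K_\la),\qquad
\gamma_{\la,\la'}=\sigma(K_\la/K_{\la'}^2)-\sigma(K_\la).
\end{equation}
The functions $R,I,A_r,\eta_{\la,\la'},\gamma_{\la,\la'}$ are those of \cite{LLMM}. Since $\sigma$ has a double zero at $1$, (V1) gives
\begin{equation}\label{nbound}
n,\ \eta_{\la,\la'},\ |\gamma_{\la,\la'}|\le C(1+p)^{-2-2\varepsilon}\qquad\text{uniformly in }t .
\end{equation}

\begin{remark}\label{R:dist}
For finite $L$ the mean density and current are $L^2$ functions of $x$, and they converge locally in $L^2$ to the continuous functions \eqref{R} and \eqref{I}. Each two-point function below has the form $FS^0$, where $S^0$ is the free two-point function and $|F(x,y)-1|\le C|x-y|^{1/2}$ locally. Removing the regulator $i0^+$ gives $FS^0=S^0+(F-1)S^0$, and the last term is locally integrable. By dominated convergence, pointwise convergence of $F$ with a common constant $C$ implies convergence of $FS^0$ both for $x\ne y$ and as a distribution. Our limits of two-point functions hold in both senses.
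\end{remark}

The main result is Theorem~2.2 of \cite{LLMM}.

\begin{theorem}\label{T:main}
Assume \textup{(V1)} and \textup{(V2)}, and let $\kappa=K_\la(0)v_{\la'}(0)/v_\la(0)$. Then for all $x$ and $y$,
\begin{equation}\label{limits}
\lim_{t\to\infty}R(x,t)=0,\qquad
\lim_{t\to\infty}I(x,t)=\frac{\mu\kappa}{2\pi},\qquad
\lim_{t\to\infty}A_\pm(x,y,t)=\pm\frac{\mu\kappa}{2}.
\end{equation}
Moreover, with $\mu_r=\mu_0+r\mu\kappa/2$,
\begin{equation}\label{final}
\lim_{t\to\infty}\langle\psi^+_r(x)\psi^-_r(y)\rangle_t
=\frac{i\,e^{-irv_F^{-1}(\mu_r-\mu_0)(x-y)}}{2\pi r(x-y)+i0^+}
\exp\Bigl(\int_0^\infty\eta_{\la,\la'}(p)\frac{\cos p(x-y)-1}{p}\,dp\Bigr).
\end{equation}
\end{theorem}

Thus $I/(\mu_+-\mu_-)=1/2\pi$ for $\mu\ne0$, which is \eqref{landauer}. The next statement, also from \cite{LLMM}, explains why $\mu_\pm$ are called chemical potentials.

\begin{theorem}\label{T:const}
Assume \textup{(V1)} and that $\hV$ is continuous almost everywhere. Let $\mu_++\mu_-=2\mu_0$, and take $L$ such that $N=L(\mu_+-\mu_0)/2\pi v_F$ is an integer. Then the conclusions of Theorem~\ref{T:ground} hold for $H_\la-\sum_r(\mu_r-\mu_0)Q_r$. As $L\to\infty$, the two-point function of its ground state tends to the right-hand side of \eqref{final} with $\la'=\la$.
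\end{theorem}

\section{Fermi seas and oscillators}\label{S:osc}

From now on $v_F=1$, which is achieved by dividing energies by $v_F$ and multiplying $t$ by $v_F$. In particular $K_\la=1/v_\la$.

We have $\cF=\cF_+\otimes\cF_-$, and fermion bilinears of chirality $r$ act on $\cF_r$ only. In the sector with charges $q=(q_+,q_-)$, let $\Omega_q$ be the Fermi sea that fills the modes with $rk<2\pi q_r/L$. Summing a geometric series shows that its two-point function is
\begin{equation}\label{sea}
S^0_{r,q}(x-y)=\frac{i\,e^{-2\pi irq_r(x-y)/L}}{2L\sin\bigl(\pi(r(x-y)+i0^+)/L\bigr)} .
\end{equation}
Write $\rho_r(f)=\int f\rho_r\,dx$, and similarly $\rho(f)$ and $j(f)$. The following facts are classical \cite{ML,Ha,CR}; Appendix~\ref{A:free} has the short proofs.

\begin{lemma}\label{L:free}
\textup{(a)} The operators $b_{rp}=(2\pi/Lp)^{1/2}\rho_r(rp)$, $p>0$, are canonical boson annihilation operators. Each charge sector is their Fock space with vacuum $\Omega_q$, and
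\[
H_0=\frac{\pi}{L}(Q_+^2+Q_-^2)+\sum_{p\neq0}|p|\,b_p^\dagger b_p .
\]
\textup{(b)} For real periodic $\theta$ with mean zero and $\theta'\in L^2$, the Weyl operator $U_r(\theta)=e^{i\rho_r(\theta)}$ satisfies $U_r(\theta)^\dagger\psi^\pm_r(x)U_r(\theta)=e^{\mp i\theta(x)}\psi^\pm_r(x)$.
\end{lemma}

We use two standard properties of Weyl operators on a boson Fock space: they act irreducibly, and they are strongly continuous in the one-particle norm of the test function \cite[Prop.~5.2.4]{BR}. Here that norm is bounded by a multiple of $\|\theta'\|_2$.

Let $\nu$ run over the orthonormal functions $c_p=\sqrt{2/L}\cos px$ and $s_p=\sqrt{2/L}\sin px$ with $p>0$. In a sum over $\nu$, $p$ denotes the momentum of $\nu$, and $f_\nu=\int f\nu\,dx$.

Fix $r$. For real $u\in L^2$ with mean zero, let $\theta$ be the mean-zero primitive of $2\pi ru$ and set $\Omega_q[u]=U_r(\theta)\Omega_q$. By (a), $[\rho_r(\theta),\rho_r(f)]=i\int uf$, and $\rho_r(f)$ is centered Gaussian in $\Omega_q$ with variance $\sum_\nu pf_\nu^2/4\pi$. Together with (b), this gives
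\begin{align}
\langle\Omega_q[u]|U_r(f)|\Omega_q[u]\rangle&=\exp\sum_\nu\Bigl(iu_\nu f_\nu-\frac{p}{8\pi}f_\nu^2\Bigr),\label{coh1}\\
\langle\Omega_q[u]|\psi^+_r(x)\psi^-_r(y)|\Omega_q[u]\rangle&=\exp\Bigl(-2\pi ir\int_y^xu\Bigr)S^0_{r,q}(x-y).\label{coh2}
\end{align}
So $\Omega_q[u]$ is a Fermi sea with the added density profile $u$.

Next, define
\begin{equation}\label{XP}
X_\nu=\sqrt{\pi/p}\;\rho(\nu),\qquad P_\nu=\sqrt{\pi/p}\;j(\nu'/p).
\end{equation}
Then $X_{c_p}+iP_{c_p}=b_p+b_{-p}$ and $X_{s_p}+iP_{s_p}=i(b_p-b_{-p})$. Hence the $(X_\nu,P_\nu)$ are independent canonical pairs. Each sector is the tensor product of one copy of $L^2(\mathbb R)$ for every $\nu$, taken along the standard Gaussians $\chi^0_\nu$. The interaction in \eqref{H} equals $\la\hV(0)(Q_++Q_-)^2/L+\la\sum_\nu\hV(p)\rho(\nu)^2$, and $W_L$ has mean zero because it is odd. Therefore, in the sector $q$ and up to a constant independent of $q$,
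\begin{equation}\label{Hosc}
\begin{gathered}
H_{\la,\mu}=\frac{\pi}{2L}\Bigl[(q_+-q_-)^2+v_\la(0)^2(q_++q_-)^2\Bigr]+\sum_\nu h_\nu,\\
h_\nu=\frac p2\bigl(P_\nu^2+v_\la(p)^2X_\nu^2\bigr)-\mu\sqrt{p/\pi}\,(W_L)_\nu X_\nu .
\end{gathered}
\end{equation}
The interaction changes the spring constants, and the wall exerts a constant force. As usual, the infinite sum is defined by subtracting from each $h_\nu$ its lowest eigenvalue. This fixes the additive constant in \eqref{H} and changes nothing else.

\section{The initial state: Proof of Theorem~\ref{T:ground}}\label{S:field}

The oscillator $h_\nu$ has frequency $pv_\la(p)$. Its ground state $\chi_\nu$ is a positive Gaussian with
\begin{equation}\label{gs}
\langle X_\nu\rangle=\frac{\mu (W_L)_\nu}{\sqrt{\pi p}\,v_\la^2},\quad
\langle P_\nu\rangle=0,\quad
\Var X_\nu=\frac{K_\la}{2},\quad \Var P_\nu=\frac1{2K_\la},
\end{equation}
and the symmetrized covariance of $X_\nu$ and $P_\nu$ vanishes. The number operator $\frac12(X_\nu^2+P_\nu^2-1)$ dominates the projection onto the orthogonal complement of $\chi^0_\nu$, so
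\[
0\le1-\langle\chi^0_\nu|\chi_\nu\rangle\le1-\langle\chi^0_\nu|\chi_\nu\rangle^2\le\sigma(K_\la(p))+\tfrac12\langle X_\nu\rangle^2 .
\]
The right-hand side is summable over $\nu$ by \eqref{nbound} and $W_L\in L^2$. By von Neumann's criterion \cite{vN}, two sequences of unit vectors with $\sum_\nu|1-\langle\chi^0_\nu|\chi_\nu\rangle|<\infty$ define the same infinite tensor product. Thus the products of eigenfunctions of the $h_\nu$ with finitely many excited factors form an orthonormal basis of each sector. The operator \eqref{Hosc} is diagonal in this basis, with non-negative eigenvalues. The eigenvalue zero occurs only for $\Psi_{\la,\mu}=\bigotimes_\nu\chi_\nu$ in the sector $q=0$.\qed

\section{Evolution after the quench}\label{S:quench}

\subsection{Mean and variance of the densities}

Under $H_{\la'}$ each oscillator evolves separately:
\[
X_\nu(t)=X_\nu\cos\om t+v_{\la'}^{-1}P_\nu\sin\om t,\qquad
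P_\nu(t)=P_\nu\cos\om t-v_{\la'}X_\nu\sin\om t .
\]
The state therefore remains a product of Gaussians. Since $W_L$ is odd, only the modes $s_p$ are displaced. By \eqref{XP} and \eqref{gs}, the mean density and current are the $L^2$ functions
\begin{equation}\label{means}
R_L=\frac\mu\pi\sum_{p>0}(W_L)_{s_p}\frac{K_\la}{v_\la}\cos(\om t)\,s_p,\qquad
I_L=-\frac\mu\pi\sum_{p>0}(W_L)_{s_p}\frac{K_\la v_{\la'}}{v_\la}\sin(\om t)\,c_p .
\end{equation}
Also by \eqref{gs},
\[
\Var X_\nu(t)+\Var P_\nu(t)
=\frac{K_\la+K_\la^{-1}}{2}\cos^2\om t+\frac{K_\la v_{\la'}^2+(K_\la v_{\la'}^2)^{-1}}{2}\sin^2\om t
=1+2n(p,t).
\]
For $f=\alpha c_p+\beta s_p$ we have
\[
\rho_r(f)=\tfrac12\sqrt{p/\pi}\,\bigl[(\alpha X_{c_p}-r\beta P_{c_p})+(\beta X_{s_p}+r\alpha P_{s_p})\bigr].
\]
The two oscillators are independent and have the same covariance matrix, so the terms proportional to $\alpha\beta$ cancel in the variance. It equals $p(\alpha^2+\beta^2)(1+2n)/4\pi$. Hence, for every real trigonometric polynomial $f$ with mean zero,
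\begin{equation}\label{char}
\langle U_r(f)\rangle_{t,L}=\exp\sum_\nu\Bigl(im_\nu f_\nu-\frac{p}{8\pi}(1+2n_p)f_\nu^2\Bigr),
\end{equation}
where $m=\frac12(R_L+rI_L)$ and $n_p=n(p,t)$.

\subsection{One chirality is a mixture of Fermi seas}

Formula \eqref{char} differs from \eqref{coh1} only by the extra variance $n_p$, and $n_p\ge0$. This is all we need.

\begin{lemma}\label{L:mix}
Let $\Phi$ be a unit vector in the sector $q$. Suppose that $\langle\Phi|U_r(f)|\Phi\rangle$ is given by the right-hand side of \eqref{char}, with real mean-zero $m\in L^2$, $n_p\ge0$, and $\sum_{p>0}pn_p<\infty$. Let $u=\sum_\nu u_\nu\nu$, where the $u_\nu$ are independent real Gaussian variables with mean $m_\nu$ and variance $pn_p/2\pi$. Then
\begin{equation}\label{mix}
\langle\Phi|B|\Phi\rangle=\E\,\langle\Omega_q[u]|B|\Omega_q[u]\rangle
\end{equation}
for every bounded operator $B$ on $\cF_r$. In particular, $\langle\Phi|\psi^+_r(x)\psi^-_r(y)|\Phi\rangle=F(x,y)S^0_{r,q}(x-y)$ with
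\begin{equation}\label{F}
F(x,y)=\exp\Bigl(-2\pi ir\int_y^xm+\frac{4\pi}{L}\sum_{p>0}n_p\frac{\cos p(x-y)-1}{p}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\E\|u\|_2^2=\|m\|_2^2+\sum_{p>0}pn_p/\pi<\infty$. So $u\in L^2$ almost surely, and $\Omega_q[u]$ is defined and depends continuously on $u$. Both sides of \eqref{mix} are thus given by density matrices on the subspace of $\cF_r$ with charge $q_r$. Averaging \eqref{coh1} over $u$ gives \eqref{char}, so the two sides agree for $B=U_r(f)$. These operators span a unital $*$-algebra that acts irreducibly on the subspace. By the bicommutant theorem it is $\sigma$-weakly dense in the bounded operators there, and \eqref{mix} follows.

Smeared fermion fields are bounded, so \eqref{mix} applies to the two-point function, and we may average \eqref{coh2}. The average commutes with the smearing because $|\int_y^xu|\le\|u\|_2|x-y|^{1/2}$; see Remark~\ref{R:dist}. Finally, $\int_y^xu$ is Gaussian with mean $\int_y^xm$ and variance
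\[
\sum_\nu\frac{pn_p}{2\pi}\Bigl(\int_y^x\nu\Bigr)^2=\frac{2}{\pi L}\sum_{p>0}n_p\frac{1-\cos p(x-y)}{p}.
\]
Its characteristic function at $-2\pi r$ is \eqref{F}.
\end{proof}

By \eqref{nbound} and \eqref{char}, the lemma applies to $\Phi=e^{-iH_{\la'}t}\Psi_{\la,\mu}$ with $q=0$.

\subsection{Thermodynamic limit: Proof of (\ref{R})--(\ref{two})}

The wall $W_L$ consists of the first terms of
\[
W^\sharp(x)=W(x)+\sum_{l\ge1}(-1)^l\bigl[W(x+lL/2)+W(x-lL/2)\bigr],
\]
and $W^\sharp-W_L=O(e^{-L/\delta})$ on $[-L/2,L/2]$. The maps from $W_L$ to $R_L$ and $I_L$ in \eqref{means} are bounded on $L^2$ uniformly in $L$, so we may replace $W_L$ by $W^\sharp$. This function is $L$-periodic, with derivative $\sum_{l\in\Z}(-1)^lW'(x+lL/2)$. Integrating by parts and unfolding the sum gives
\[
\int_{-L/2}^{L/2}W^\sharp\sin px\,dx=\frac{1-\cos(pL/2)}{p}\int_{\mathbb R}W'\cos px\,dx=-\bigl(1-\cos(pL/2)\bigr)w(p).
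\]
This is $-2w(p)$ if $pL/2\pi$ is odd and zero otherwise. The sums \eqref{means} thus become midpoint Riemann sums, with mesh $4\pi/L$, for \eqref{R} and \eqref{I}. The integrands are continuous almost everywhere and bounded by $C(1+|x|+|t|)e^{-\delta p}$. So the sums converge, boundedly for $x$ in compact sets, and hence locally in $L^2$.

It follows that $2\pi\int_y^xm\to(x-y)A_r(x,y,t)$. The sum in \eqref{F} is also a Riemann sum, and by \eqref{nbound} it converges to the exponent in \eqref{two}. The local $L^2$ bound on $m$ and \eqref{nbound} give $|F-1|\le C|x-y|^{1/2}$ on compact sets, uniformly for large $L$. Since \eqref{sea} with $q=0$ tends to $i/(2\pi r(x-y)+i0^+)$, we obtain \eqref{two}.

\section{The long-time limit: Proof of Theorem~\ref{T:main}}\label{S:steady}

We apply Lemma~\ref{L:asym}. The amplitude $w(K_\la/v_\la)\sin px$ in \eqref{R} is integrable, so $R(x,t)\to0$. The amplitude $w(K_\la v_{\la'}/v_\la)\cos px$ in \eqref{I} decays exponentially, and it equals $\kappa/p+O(1)$ near zero because $\hV$ is Lipschitz there. Hence
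\[
I(x,t)\to\frac{\mu}{\pi^2}\cdot\frac{\pi\kappa}{2}=\frac{\mu\kappa}{2\pi}.
\]
As $pw(p)$ is integrable, $R$ and $I$ are Lipschitz in $x$ uniformly in $t$. Both limits are therefore locally uniform, and \eqref{A} gives $A_r\to r\mu\kappa/2$.

In \eqref{two}, write $2n=\eta_{\la,\la'}-\gamma_{\la,\la'}\cos2\om t$. The function $\gamma_{\la,\la'}(p)(\cos p(x-y)-1)/p$ is integrable by \eqref{nbound}, so its contribution tends to zero by Lemma~\ref{L:asym}. The factor multiplying the free two-point function is $1+O(|x-y|)$ locally, uniformly for large $t$. By Remark~\ref{R:dist}, this proves \eqref{final}.\qed

\section{Constant chemical potentials: Proof of Theorem~\ref{T:const}}\label{S:const}

Take $\mu=0$ in \eqref{Hosc} and add $-(\mu_+-\mu_0)(q_+-q_-)$. Up to a constant, the term depending on the charges becomes
\[
\frac{\pi}{2L}\Bigl[(q_+-q_--2N)^2+v_\la(0)^2(q_++q_-)^2\Bigr],
\]
which has the unique minimum $q_\pm=\pm N$. The oscillators are unchanged. So Sec.~\ref{S:field} applies, and the ground state is $\bigotimes_\nu\chi_\nu$ in this sector. It satisfies \eqref{char} with $m=0$ and $2n_p=2\sigma(K_\la(p))=\eta_{\la,\la}(p)$. Now apply Lemma~\ref{L:mix}. The phase in \eqref{sea} is $e^{-ir(\mu_r-\mu_0)(x-y)}$, and the Riemann sum in \eqref{F} converges as before.\qed

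\section{Concluding remarks}\label{S:concl}

In this proof the universality of the conductance does not depend on the value of $\kappa$. By Lemma~\ref{L:mix}, the phase of the two-point function is $-2\pi r$ times the mean number of $r$-movers between $y$ and $x$. Hence $(A_+-A_-)/2\pi$ is the average current over that interval at every time. This is a form of the anomaly argument of \cite{ACF}.

Formula \eqref{mix} also determines all equal-time correlations of one chirality. By Wick's theorem in each Fermi sea, the $2M$-point function is the free determinant times $\E\exp(-2\pi ir\sum_{i=1}^M\int_{y_i}^{x_i}u)$. The method does not directly give fermion correlations at different times or between the two chiralities, which Theorem~\ref{T:main} does not involve.

\appendix

\section{Oscillatory integrals}\label{A:asym}

\begin{lemma}\label{L:asym}
Assume \textup{(V1)} and \textup{(V2)}, and let $t\to\infty$.

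\textup{(a)} If $g\in L^1(0,\infty)$, then $\int_0^\infty g(p)e^{\pm i\om(p)t}\,dp\to0$.

\textup{(b)} If $g(p)-g_0p^{-1}\mathbf 1_{p<1}$ is integrable, then $\int_0^\infty g(p)\sin(\om(p)t)\,dp\to\pi g_0/2$.
\end{lemma}

\begin{proof}
(a) The open set in (V2) is a countable union of intervals, and $\om$ is a $C^1$ diffeomorphism on each. On one interval, the substitution $s=\om(p)$ gives the Fourier transform of an $L^1$ function, which tends to zero by the Riemann--Lebesgue lemma. Sum over the intervals using dominated convergence.

(b) Choose $p_0>0$ such that $\hV$ is Lipschitz on $[0,p_0]$. There $\vg/\om=1/p+d(\log v_{\la'})/dp$, and the last term is bounded. So $g_1=g-g_0\mathbf 1_{p<p_0}\vg/\om$ is integrable, and its contribution tends to zero by (a). What remains is
\[
g_0\int_0^{p_0}\frac{\sin\om t}{\om}\,\frac{d\om}{dp}\,dp=g_0\Si(t\om(p_0))\to\frac{\pi g_0}{2},
\qquad \Si(T)=\int_0^T\frac{\sin s}{s}\,ds .\qedhere
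\]
\end{proof}

\begin{remark}[Rate of convergence]
This remark is not needed for the theorems. Sec.~6 of \cite{LLMM} also states that the errors in \eqref{limits} are $O(1/t)$. The proof above gives this rate if $\hV$ is continuous, is $C^2$ except at finitely many points, has $\hV',\hV''\in L^1$, and satisfies $\inf\vg>0$. Indeed, for the amplitudes in \eqref{R} and \eqref{I}, the function $g_1/\vg$ then has bounded variation. Near zero this follows from $g(p)-g_0/p=\int_0^1(pg)'(sp)\,ds$, and at infinity from the exponential decay of $w$. One integration by parts, together with $\Si(T)=\pi/2+O(1/T)$, gives $O(1/t)$ locally uniformly in $x$ and $y$.

Pointwise positivity of $\vg$ is not enough for the rate. Take $\la=0$, $\la'=1$, $\mu\ne0$, and $\zeta\in C_c^\infty(-1,1)$ with $|\zeta|\le1$, $\zeta'\le1$, and $\zeta'=1$ near $0$. For $p>0$ set
\[
\om(p)=p-\sum_{l\ge2}(1-\epsilon_l)2^{-l}\zeta\bigl(2^l(p-2^l)\bigr),\qquad\epsilon_l=2^{-l}w(2^l)^2 .
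\]
The even potential $\hV=\frac\pi2((\om/p)^2-1)$ is smooth, stable, and $O(p^{-2})$, with $\hV',\hV''\in L^1$ and $\vg>0$. An error $O(1/t)$ in $I(0,t)$ would put the sine transform of $g_1/\vg$, as a function of $\om$, in $L^2$. By Plancherel's theorem, $\int g_1^2/\vg\,dp$ would be finite. But $\vg=\epsilon_l$ on an interval of length proportional to $2^{-l}$ around $2^l$, so this integral diverges.
\end{remark}

\section{Free fermions: Proof of Lemma~\ref{L:free}}\label{A:free}

(a) Let $\cD$ be the span of the occupation number states with finitely many particles and holes. On $\cD$,
\begin{equation}\label{shift}
[\rho_r(p),a^\pm_{r',k}]=\pm\delta_{r,r'}a^\pm_{r,k\mp p}.
\end{equation}
By the Jacobi identity, the commutator of two densities commutes with all $a^\pm_{r,k}$. It therefore maps the Dirac sea to a multiple of itself and is a scalar on $\cD$. For $p>0$, $\rho_r(rp)$ annihilates $\Omega_q$, while $\rho_r(-rp)\Omega_q$ is a sum of $Lp/2\pi$ orthonormal particle-hole states. Evaluating the scalars in the sea gives the canonical relations for the $b_p$.

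The sea $\Omega_q$ has energy $\pi(q_+^2+q_-^2)/L$, and $b_p^\dagger$ raises the energy by $|p|$. Fix one chirality and its charge. The occupation number states with energy $2\pi M/L$ above the sea correspond to the partitions of $M$: raise the top fermion by the largest part, the next fermion by the second largest, and so on. The monomials in the $b^\dagger_{rp}$ of this energy, applied to the sea, are non-zero and orthogonal, and they too are labeled by the partitions of $M$. So they span the eigenspace. This proves the Fock space property and the formula for $H_0$.

(b) First let $\theta$ be a trigonometric polynomial. By (a), $\cD$ is the span of the boson monomials, so it is a core for $\rho_r(\theta)$. The operator $\psi^+_r(f)=\int f\psi^+_r\,dx$ has norm $\|f\|_2$. By \eqref{shift} and continuity, $[\rho_r(\theta),\psi^+_r(f)]=\psi^+_r(\theta f)$ for all $f\in L^2$, as forms on the domain of $\rho_r(\theta)$. Hence the matrix elements of $U_r(s\theta)^\dagger\psi^+_r(e^{is\theta}f)U_r(s\theta)$ on that domain have zero derivative in $s$. Comparing $s=0$ with $s=1$ gives the claim for $\psi^+_r$, and taking adjoints gives it for $\psi^-_r$. For general $\theta$, use its Fourier partial sums. They converge uniformly, and their Weyl operators converge strongly.\qed

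\end{document}
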